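\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\epsilon}
\newcommand{\cu}[1]{[\![#1]\!]}

\begin{document}

\title[Genus growth of area minimizing surfaces]{Sharp genus growth of area minimizing surfaces in mean convex 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact, orientable $3$-manifold with smooth, strictly mean convex boundary. Bourni and Coskunuzer proved that, for each $g$, an open dense set of nullhomologous simple closed curves in $\partial M$ bound only absolutely area minimizing surfaces of genus at least $g$. We find the exact order at which handles accumulate. Let $g_\Sigma(r)$ be the genus of the part of such a surface $\Sigma$ at distance more than $r$ from $\partial M$, and let $\Phi(\Sigma)>0$ be its flux through $\partial M$. We prove that $\limsup_{r\to0}rg_\Sigma(r)\le C_0\Phi(\Sigma)$ for every curve of zero area, and that $\limsup_{r\to0}rg_\Sigma(r)\ge c_0\Phi(\Sigma)$ for a generic curve. The positive constants $c_0,C_0$ do not depend on $M$. Genericity holds in the $C^0$ topology and in every H\"older topology of exponent less than one. For rectifiable curves the optimal bound is $o(1/r)$.
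\end{abstract}

\maketitle

\section{Introduction}

Douglas \cite{Do} and Rad\'o \cite{Ra} solved the Plateau problem by minimizing area among disks. When all oriented surfaces are allowed to compete, the topology of the solution becomes one of the unknowns, and in 1956 Fleming \cite{Fl} found a rectifiable Jordan curve for which it is infinite. The theory of Federer and Fleming \cite{FF} provides such absolutely area minimizing surfaces in general, and in a $3$-manifold they are smooth away from the boundary. Handles can therefore accumulate only at the boundary curve. Hardt and Simon \cite{HS} showed that they do not when the curve is $C^{1,\alpha}$. In Riemannian $4$-manifolds, infinite topology occurs even for smooth curves \cite{DDH}.

For curves in the boundary of a compact, orientable, strictly mean convex $3$-manifold $M$, large genus is the rule. The main theorem of Bourni and Coskunuzer \cite{BC} states that, for every $g$, the nullhomologous curves all of whose minimizers have genus at least $g$ are open and dense in the $C^0$ topology. They also observed that infinite genus occurs for a dense set of curves. Haciyusufoglu \cite{Ha} proved the analogue of their theorem in hyperbolic space, using the bridge principle of Mart\'in and White \cite{MW}. These arguments add handles one at a time, each on an uncontrolled scale, and so give no rate. To our knowledge, the optimal rate has not been determined before.

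In this paper, we count the handles by their distance from $\partial M$, which we assume to be smooth. For an absolutely area minimizing surface $\Sigma$, put
\[
d=\dist(\cdot,\partial M),\qquad g_\Sigma(r)=\genus(\Sigma\cap\{d>r\}).
\]
The count is governed by the \emph{flux} $\Phi(\Sigma)$ of $\Sigma$ through $\partial M$. For a smooth boundary curve, this is the integral of the sine of the angle between $\Sigma$ and $\partial M$. It is defined, finite and positive for rough curves as well. In the unit ball of $\R^3$ it equals twice the area of $\Sigma$.

Our main result (Theorem \ref{main}) is that there are absolute constants $c_0,C_0>0$ such that, in every $M$, a Baire generic curve has a unique minimizer $\Sigma$, and
\begin{equation}\label{law}
c_0\,\Phi(\Sigma)\ \le\ \limsup_{r\to0}\ r\,g_\Sigma(r)\ \le\ C_0\,\Phi(\Sigma).
\end{equation}
This holds in the $C^0$ topology and in the $C^{0,\alpha}$ topology for every $\alpha<1$. The upper bound holds for every curve of zero area, whatever its dimension (Theorem \ref{upper}). Thus a generic curve attains the fastest possible growth, up to an absolute factor. The lower bound comes from a quantitative form of the theorem of \cite{BC}: for each $n$, the curves all of whose minimizers satisfy $g_\Sigma(r)>c_0\Phi(\Sigma)/r$ for some $r<1/n$ are open and dense (Theorem \ref{opendense}). We also show that the generic minimizer has one end and has infinite genus near every boundary point, and that the upper limit in \eqref{law} cannot be replaced by a limit.

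The range $\alpha<1$ is sharp, since every rectifiable curve satisfies $g_\Sigma(r)=o(1/r)$ (Theorem \ref{rect}). This bound is optimal in turn. Given any function $\phi(r)=o(1/r)$ and any $p<\infty$, a generic $W^{1,p}$ curve has $\limsup g_\Sigma(r)/\phi(r)=\infty$ (Theorem \ref{sobolev}).

For the upper bound, we use the flux to cover the places where $\Sigma$ is not almost parallel to $\partial M$ by few disks, and then show that the rest contributes little genus. For the lower bound, we insert a row of equal handles along the curve. The difficulty is that the number we can insert degenerates with the angle between $\Sigma$ and $\partial M$, and a $C^0$ neighborhood gives no control of this angle. We therefore corrugate the curve first. Under repeated corrugation the flux is preserved, while a function of the angle evolves as a martingale. In the end almost all of the flux crosses $\partial M$ at nearly a right angle.

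The openness argument and the idea of making a handle in two steps come from \cite{BC}. Generic uniqueness is due to Morgan \cite{Mo} in $\R^3$, and we use his idea in Lemma \ref{unique}; for mean convex manifolds see \cite{Co,CE}. Iterated corrugation goes back to Nash \cite{Na}, and our martingale is analogous to those used by Makarov \cite{Ma} for conformal maps.

\section{Preliminaries}

We begin with the definitions and the known results that we need, and then establish the basic properties of minimizers with rough boundary.

\medskip
\noindent{\bf Convention:} $M$ is a compact, connected, oriented Riemannian $3$-manifold whose boundary is smooth and has positive mean curvature with respect to the inward normal. We attach an outer collar to obtain an open manifold $\widehat M$, and extend $d$ as a signed distance. A thin collar of $\partial M$ is identified with $\partial M\times(-\tau_0,\tau_0)$ by $(\Pi,d)$, where $\Pi$ is the nearest point projection. The level sets of $d$ in this collar are strictly mean convex. We orient $\partial M$ so that $\partial\cu{M}=-\cu{\partial M}$. A constant is \emph{absolute} if it is independent of $M$, the curve and the surface.

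\begin{defn}
Let $\A$ be the set of continuous injective maps $\Gamma:S^1\to\partial M$ which are nullhomologous in $M$ and whose image, also denoted $\Gamma$, has zero area. A \emph{smooth curve} is an element of $\A$ which is a smooth embedding. Embed $M$ in a Euclidean space, and let $X$ be $C^{0,\alpha}$ with $0\le\alpha<1$, or $W^{1,p}$ with $1\le p<\infty$. Here $C^{0,0}=C^0$. We write $\A(X)$ for the set of curves in $\A$ which are $X$-limits of smooth curves, with the topology of $X$. In particular $\A(C^0)=\A$.
\end{defn}

The space $\A(X)$ is a Baire space. Indeed, the closure of the smooth curves in $X$ is complete, and $\A(X)$ is cut out of it by countably many open conditions: for each $n$, the image has area less than $1/n$, and $\Gamma(\theta)\ne\Gamma(\theta')$ whenever $|\theta-\theta'|\ge1/n$. A property is \emph{generic} if it holds on a countable intersection of open dense sets. The same argument shows that Jordan curves of positive area form a meager set, so leaving them out does not affect generic statements.

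A curve $\Gamma\in\A$ is an essential curve in some smoothly bounded open annulus $N\subset\partial M$. Let $D_\Gamma$ be the component of $N\setminus\Gamma$ to its left, and define $\cu{\Gamma}$ as the part of $\partial\cu{D_\Gamma}$ in $N$. If $\Gamma_j\to\Gamma$ uniformly, the same $N$ serves for large $j$, and $\chi_{D_{\Gamma_j}}\to\chi_{D_\Gamma}$ off $\Gamma$, hence in $L^1$. Thus $\cu{\Gamma}$ is the limit of the currents of any smooth approximations of $\Gamma$.

\begin{defn}
An \emph{absolutely area minimizing surface}, or \emph{minimizer}, for $\Gamma\in\A$ is an integer multiplicity rectifiable current $T$ of least mass among those supported in $M$ with $\partial T=\cu{\Gamma}$. We identify it with $\Sigma=\spt T\setminus\Gamma$. A curve is \emph{uniquely minimizing} if it is smooth and has exactly one minimizer.
\end{defn}

Minimizers exist by \cite{FF}, since the currents $T-\cu{D_\Gamma}$ are the integral currents bounded by a fixed component of $\partial N$.

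\begin{defn}
The \emph{genus} of an oriented surface, possibly open or disconnected, is half the rank of the intersection form on its first homology. A \emph{handle} is a compact subsurface homeomorphic to a torus minus an open disk. The \emph{flux} of a minimizer is
\[
\Phi(\Sigma)=-\int_\Sigma\dv_\Sigma V,
\]
where $V$ is a smooth vector field on $M$ equal to $\nabla d$ near $\partial M$.
\end{defn}

Deleting finitely many points from a surface does not change its genus. Deleting a properly embedded line or circle lowers the genus by at most one, and not at all if the curve separates its component. The reason is that each homology class having zero intersection number with the curve comes from the complement.

\begin{thm}[\cite{Si,HS,St}]\label{reg}
Let $T$ be an area minimizing $2$-current in a Riemannian $3$-manifold without boundary. Then $\spt T\setminus\spt\partial T$ is a smooth embedded minimal surface. Near a point where $\partial T$ is a smooth curve of multiplicity one, one of the following holds:
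\begin{itemize}
\item[(a)] $T$ is a smooth embedded surface with boundary, of multiplicity one;
\item[(b)] $\spt T$ is a smooth minimal surface without boundary, and $T$ has multiplicities $m+1$ and $m\ge1$ on the two sides of the curve.
\end{itemize}
\end{thm}

\begin{thm}[\cite{FF,Si,Al1,Al2}]\label{cpt}
Let $T_j$ be $2$-currents in a $3$-manifold which minimize area for smoothly converging metrics, with locally uniform bounds on the masses of $T_j$ and $\partial T_j$. A subsequence converges to an area minimizing current $T$, and the mass measures converge. Away from the boundaries the supports converge, and they do so smoothly and with one sheet where $T$ has multiplicity one. Near a point where the $\partial T_j$ are smoothly converging curves and $T$ satisfies \emph{(a)}, the convergence is $C^1$ up to the boundary.
\end{thm}

We will often use the following consequence of Theorem \ref{reg} and the maximum principle.
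\begin{itemize}
\item[(MP)] A current supported in $M$ which is area minimizing and has no boundary in an open set $U\subset\widehat M$ has no support on $U\cap\partial M$.
\end{itemize}
Note also that if $T=T_1+T_2$ is minimizing and $\|T\|=\|T_1\|+\|T_2\|$, then $T_1$ is minimizing.

\begin{lem}\label{structure}
Let $T$ be a minimizer for $\Gamma\in\A$. Then:
\begin{itemize}
\item[(i)] $T$ minimizes area in $\widehat M$, and $\spt T\cap\partial M=\Gamma$.
\item[(ii)] For small $\tau$, the set $\Sigma\cap\{d<\tau\}$ lies in $U_\tau=N\times(-\tau,\tau)$, and $T=\partial\cu{E}+\cu{D_\Gamma}$ in $U_\tau$ for some $E\subset N\times(0,\tau)$.
\item[(iii)] $\Sigma$ is a connected smooth surface with one end, and $T$ has multiplicity one.
\end{itemize}
\end{lem}

\begin{proof}
By mean convexity, projecting the outer collar to $\partial M$ does not increase area. So $T$ minimizes in $\widehat M$, and (MP) gives (i) and the first assertion of (ii).

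In $U_\tau$ the current $T-\cu{D_\Gamma}$ is a cycle, and it vanishes on $\{d<0\}$, whose inclusion in $U_\tau$ is a homotopy equivalence. Hence
\begin{equation}\label{potential}
T=\partial(u\cu{U_\tau})+\cu{D_\Gamma}\quad\text{in }U_\tau
\end{equation}
for a unique integer valued, locally BV function $u$ vanishing on $\{d<0\}$. This holds for every $\tau\le\tau_0$. We have $u=1$ just above $D_\Gamma$, and $u=0$ just above the other component $D'$ of $N\setminus\Gamma$. As $\Gamma$ has zero area, the cycles $\partial\cu{\{u\ge2\}}$ and $\partial\cu{\{u\ge0\}}$ have no mass on $\partial M$. By the coarea formula they are summands of $T$ with additive mass. By (MP) their supports miss $\Gamma$, and therefore stay a positive distance from $\partial M$. After decreasing $\tau$ we get $u\in\{0,1\}$, which proves (ii).

A compact component of $\Sigma$ could be discarded, so every component enters $U_\tau$ and has multiplicity one. It remains to show that $\Sigma\cap\{d<t\}$ is connected for $t<\tau$. Each component $P$ of this set accumulates on $\partial M$, because $d|_\Sigma$ has no local minimum in the collar. Also $P$ misses a core curve of the solid torus $N\times(0,t)$, so it divides this solid torus into two parts. Taking the boundary of one part shows that $\partial\cu{P}=m_P\cu{\Gamma}$ in $U_t$, where $m_P\in\{0,\pm1\}$ is the intersection number of $P$ with a fixed arc from $D_\Gamma$ to $D'$. The $m_P$ add up to $1$. If there were more than one component, then some component, or the sum of two, would have no boundary in $U_t$. This contradicts (MP).
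\end{proof}

Comparing $E$ with $E\setminus B_R(p)$, and using Schoen's curvature estimate for stable surfaces \cite{Sc}, we obtain
\begin{equation}\label{estimates}
|\Sigma\cap B_R(p)|\le20R^2,\qquad |A_\Sigma|(p)\le C/\dist(p,\Gamma)
\end{equation}
whenever $R$ and $\dist(p,\Gamma)$ are small. How small depends on $\Sigma$, but $C$ is absolute.

\begin{lem}\label{flux}
For every minimizer, $\Phi(\Sigma)>0$ and
\[
\lim_{t\to0}\frac1t\int_{\Sigma\cap\{d<t\}}|\nabla^\Sigma d|^2=\Phi(\Sigma).
\]
\end{lem}

\begin{proof}
For small regular values $t$, put $F(t)=\int_{\Sigma\cap\{d=t\}}|\nabla^\Sigma d|$. The divergence theorem on the compact surface $\Sigma\cap\{d\ge t\}$ gives
\[
F(t)=\Phi(\Sigma)+\int_{\Sigma\cap\{d<t\}}\dv_\Sigma\nabla d .
\]
Hence $F(t)\to\Phi(\Sigma)$, and the coarea formula gives the stated limit. Let $\nu$ be the unit normal of $\Sigma$. Since $\nabla^2d(\nabla d,\cdot)=0$, near $\partial M$ we have
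\begin{equation}\label{laplace}
\Delta_\Sigma d=\dv_\Sigma\nabla d=\Delta_Md-\nabla^2d(\nu,\nu)\le-h+C_M|\nabla^\Sigma d|^2
\end{equation}
for some $h>0$. If $\Phi(\Sigma)=0$, then $F(t)+h|\Sigma\cap\{d<t\}|\le C_M\int_0^tF$. By Gronwall's inequality $F=0$, so $\Sigma\cap\{d<t\}$ is empty, which is false.
\end{proof}

When $\Gamma$ is smooth, the maximum principle excludes alternative (b) of Theorem \ref{reg}. So $\overline\Sigma$ is a smooth compact surface with boundary. It is transverse to $\partial M$, by \eqref{laplace} and the Hopf lemma.

\begin{defn}
Let $\Sigma$ be a minimizer for a smooth curve $\Gamma$, and let $n$ be the unit normal of $\Gamma$ in $\partial M$ pointing out of $D_\Gamma$. The \emph{tilt} $s=s_\Sigma:\Gamma\to\R$ is defined by writing the inward conormal of $\Sigma$ as $(\tanh s)\,n+(\sech s)\,\nabla d$. The \emph{flux measure} on $\Gamma$ is $d\mu_\Sigma=\sech s\,d\HH^1$.
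\end{defn}

Thus $s=0$ means a right angle, and $\mu_\Sigma$ has total mass $\Phi(\Sigma)$. Near a smooth curve we use coordinates $(x,y,z)$. Here $x$ is arclength along $\Gamma$, $y$ is the signed distance from $\Gamma$ in $\partial M$, negative on $D_\Gamma$, and $z=d$. The tangent half-plane of $\Sigma$ at a point of tilt $s$ is $\{y=z\sinh s,\ z\ge0\}$.

\begin{lem}\label{conv}
Let $\Gamma_j\to\Gamma$ uniformly in $\A$, and let $\Sigma_j$ be minimizers for $\Gamma_j$. A subsequence converges to a minimizer $\Sigma$ for $\Gamma$, in the flat norm and smoothly with one sheet on compact subsets of $M\setminus\partial M$. Along it $\Phi(\Sigma_j)\to\Phi(\Sigma)$. If the curves are smooth and converge smoothly, the convergence is $C^1$ up to the boundary.
\end{lem}

\begin{proof}
The least areas for $\Gamma_j$ and $\Gamma$ differ by at most $|D_{\Gamma_j}\triangle D_\Gamma|$, which tends to $0$. The integral currents $T_j-\cu{D_{\Gamma_j}}$ have a fixed boundary and bounded mass, so a subsequence converges. By lower semicontinuity, $T=\lim T_j$ is a minimizer and the total masses converge. Theorem \ref{cpt} and Lemma \ref{structure} give the smooth and the $C^1$ convergence. As $T$ has no mass on $\partial M$, no area is lost there, so the fluxes converge.
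\end{proof}

\begin{rmk}\label{open}
Suppose that a property of $(\Gamma,\Sigma)$ passes to $(\Gamma_j,\Sigma_j)$ for large $j$, whenever these converge as in Lemma \ref{conv}. Then the curves all of whose minimizers have the property form an open set in every $\A(X)$. An example is the property $g_\Sigma(r)\ge k$, since finite genus is carried by a compact subsurface.
\end{rmk}

\begin{lem}\label{unique}
Every smooth curve is a $C^\infty$ limit of uniquely minimizing curves.
\end{lem}

\begin{proof}
Let $H$ be the Hilbert space of real functions on $\Gamma$ whose Fourier coefficients satisfy $\sum e^{|k|}|\hat f(k)|^2<\infty$. For small $f\in H$, let $a(f)$ be the least area for $\Gamma_f=\{y=f(x)\}$. The function $a$ is Lipschitz. A Lipschitz function on a ball of a separable Hilbert space is Gateaux differentiable on a dense set \cite{Ar}. Let $f$ be a point of differentiability, and $\Sigma$ a minimizer for $\Gamma_f$.

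Given $\phi\in H$, deform $\Sigma$ by a flow of $M$ which carries $\Gamma_f$ to $\Gamma_{f+t\phi}$. The first variation formula gives, for both signs of $t$,
\[
a(f+t\phi)\le a(f)-t\int_{\Gamma_f}\phi\,\langle\partial_y,n\rangle\tanh s_\Sigma+O(t^2).
\]
So the derivative of $a$ at $f$ determines $s_\Sigma$. Any two minimizers for $\Gamma_f$ therefore have the same Cauchy data along $\Gamma_f$. They are connected, so they coincide by unique continuation.
\end{proof}

\section{A universal bound for the genus}

In this section, we prove the upper bound in \eqref{law}. We fix a minimizer $\Sigma$ and write $\Phi=\Phi(\Sigma)$. The letter $C$ denotes absolute constants.

Let $\Delta(p,R)$ be the closed intrinsic ball in $\Sigma$. By \eqref{estimates}, there is an absolute $\eta\in(0,1/100)$ with the following property. If $d(p)$ is small and $R\le4\eta d(p)$, then $\Delta(p,R)$ is a smooth disk, of area at least $R^2$ and boundary length at most $10R$. Put $\Delta_p=\Delta(p,\eta d(p))$.

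\begin{lem}\label{flat} {\bf (Flat sheets are isolated)}
There is an absolute $\e>0$ such that the following holds for each minimizer $\Sigma$ and each $p\in\Sigma$ with $d(p)$ small enough, depending on $\Sigma$. If
\begin{equation}\label{flatpt}
\int_{\Delta_p}|\nabla^\Sigma d|^2\le\e\,d(p)^2,
\end{equation}
then $\Pi|_\Sigma$ is a local diffeomorphism at $p$, and $p$ is the only point of $\Sigma$ on the segment $\{\Pi(p)\}\times[d(p)/4,4d(p)]$.
\end{lem}

\begin{proof}
Otherwise, for $\e=1/j$ there are a manifold $M_j$ and a minimizer $\Sigma_j$ having counterexamples $p_j$ with $d(p_j)$ as small as we wish. Rescale by $1/d(p_j)$. We may choose $p_j$ so that the rescaled manifolds converge to $\{z\ge0\}\subset\R^3$, with $p_j=(0,0,1)$, and so that Lemma \ref{structure}(ii) and \eqref{estimates} hold on larger and larger balls. A subsequence converges, smoothly and with one sheet in $\{z>0\}$, to an area minimizing boundary $S=\partial E$ of quadratic area growth. By \eqref{flatpt}, $S$ contains a horizontal disk through $(0,0,1)$. Hence it contains the plane $\{z=1\}$.

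Let $S'$ be another component of $S$, and let $a>0$. Put $w=(z-a)^+$ if $S'$ lies below this plane, and $w=(a-z)^+$ if it lies above. Then $w$ is bounded and subharmonic on $S'$, and its support is closed in $\R^3$. So
\[
\int_{S'}\phi^2|\nabla w|^2\le4\int_{S'}w^2|\nabla\phi|^2\qquad\text{for all }\phi\in C_c^\infty(\R^3).
\]
By quadratic area growth, logarithmic cutoffs make the right side arbitrarily small. Hence $w$ is constant for every $a$, and $S'$ is a horizontal plane.

Two consecutive planes of $S$ would bound a slab in $E$ or in its complement, and deleting a wide cylinder from this slab would decrease area. So $S=\{z=1\}$. The one-sheeted convergence now gives both conclusions for large $j$, a contradiction.
\end{proof}

Call $p$ \emph{steep} if \eqref{flatpt} fails. Fix $\tau>0$ so small that all of the above applies in $\{d\le3\tau\}$ and, by Lemma \ref{flux},
\begin{equation}\label{tiltbound}
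\int_{\Sigma\cap\{d<t\}}|\nabla^\Sigma d|^2\le2\Phi t\qquad\text{for }t\le3\tau .
\end{equation}

\begin{lem}\label{cover}
The steep points of $\Sigma\cap\{d\le\tau\}$ are covered by disks $B_i=\Delta(p_i,R_i)$, with $d_i=d(p_i)\le\tau$ and $R_i\le4\eta d_i$, such that:
\begin{itemize}
\item[(i)] for each $t>0$, at most $C\Phi/t$ of the $d_i$ are at least $t$;
\item[(ii)] each circle $\partial B_i$ has at most $C$ points in common with the other circles.
\end{itemize}
\end{lem}

\begin{proof}
Take a maximal family of steep points $p_i$ in $\{d\le\tau\}$ whose disks $\Delta_{p_i}$ are disjoint. By \eqref{tiltbound}, at most $6\Phi/(\e t)$ of them have $t\le d_i\le2t$. Summing dyadically gives (i).

If $p$ is steep and $d(p)\le\tau$, then $\Delta_p$ meets some $\Delta_{p_i}$. Then $d(p)\le2d_i$, and $p\in\Delta(p_i,3\eta d_i)$. If $\Delta(p_i,4\eta d_i)$ meets $\Delta(p_j,4\eta d_j)$, then $d_i/2\le d_j\le2d_i$ and $\Delta_{p_j}$ lies within distance $d_i$ of $p_i$. By \eqref{estimates} and disjointness, this happens for at most $C$ indices $j$.

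Now choose $R_i\in(3\eta d_i,4\eta d_i)$ in turn. The earlier circles have total length at most $Cd_i$ in $\Delta(p_i,4\eta d_i)$. By the coarea inequality for the distance from $p_i$, we can choose $R_i$ so that $\partial B_i$ meets them in at most $C$ points. Each circle meets at most $C$ others, so (ii) follows.
\end{proof}

\begin{thm}\label{upper} {\bf (The genus grows at most like $1/r$)}
There is an absolute constant $C_0$ such that every minimizer $\Sigma$ of every $\Gamma\in\A$ satisfies
\[
g_\Sigma(r)\le C_0\,\Phi(\Sigma)/r+O(1)\qquad\text{as }r\to0 .
\]
\end{thm}

\begin{proof}
For $k\ge0$, let $I_k=(2^{-k-1}\tau,2^{-k}\tau)$. By Lemma \ref{cover}(i), the circles $\partial B_i$ which meet $\{d\in I_k\}$ have total length at most $C\Phi$. So there is a regular value $t_k\in I_k$ of $d|_\Sigma$ such that the level set $\Lambda_k=\Sigma\cap\{d=t_k\}$ satisfies
\[
\sum_i\#(\Lambda_k\cap\partial B_i)\le C\Phi/t_k .
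\]
Note that $t_k<4t_{k+1}$. Given $r<t_0$, let $m$ be the first index with $t_m\le r$, so that $t_m>r/4$. It suffices to bound the genus of $Y=\Sigma\cap\{d>t_m\}$.

Consider the disks $B_i$ which meet $Y$; there are at most $C\Phi/r$ of them. Delete from $Y$ the finitely many points where one of their boundary circles meets another, or meets one of $\Lambda_0,\dots,\Lambda_m$. Next delete the rest of these circles, all of $\Lambda_0$, and the rest of each component of $\Lambda_1,\dots,\Lambda_{m-1}$ which meets one of these circles. By Lemma \ref{cover} and the choice of the $t_k$, the second step removes at most $C\Phi/r+O(1)$ disjoint, properly embedded lines and circles. The genus drops by at most this number.

The remaining components in $\{d>t_0\}$ have total genus at most $g_\Sigma(t_0)$. Those contained in a disk $B_i$ are planar. Let $G$ be any other component. We finish by showing that $G$ has genus zero.

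The surface $G$ has no steep points. Embed the annulus $N$ in $\R^2$. By Lemma \ref{flat}, $\Pi:G\to\R^2$ is a local diffeomorphism which is injective on each set $G\cap\{t_{k+1}\le d\le t_k\}$. The levels $\Lambda_k$ meet $G$ in finitely many circles, which cut $G$ into pieces. The map $\Pi$ is injective on the union of a piece and the circles bordering it. In particular, the pieces are planar.

Form the graph whose vertices are the pieces and whose edges are these circles. Each circle $\sigma$ borders two different pieces. Since $\Pi$ is a local diffeomorphism along $\sigma$, one of the two projects to the inside of the Jordan curve $\Pi(\sigma)$ near $\sigma$. By injectivity, this whole piece and all its other bordering circles project strictly inside $\Pi(\sigma)$.

If the graph had a cycle, we could apply this to the circle of the cycle whose projection encloses the least area, and obtain a contradiction. So the graph is a tree, and every one of the circles separates $G$. Cutting along them does not change the genus, which is therefore zero.
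\end{proof}

\section{Curves with the fastest genus growth}

We now show that generic curves attain the rate of Theorem \ref{upper}. We perturb smooth curves on a small scale in two ways, and in both cases we read off the result from a problem in a half-space.

\subsection{Blowing up small perturbations}

Identify $\R^2$ with $\{z=0\}\subset\R^3$, oriented so that $\partial\cu{\{z>0\}}=-\cu{\R^2}$.

\begin{defn}
Let $s\in\R$ and $K>0$. Let $D\subset\R^2$ be an open set with piecewise smooth boundary such that $\{y<-K\}\subset D\subset\{y<K\}$. We denote by $\M(D,s,K)$ the set of area minimizing currents in $\R^3$ of the form $S=\partial\cu{E}+\cu{D}$, where $E\subset\{z>0\}$ and, within $\{z>0\}$,
\[
\{y<z\sinh s-K\}\subset E\subset\{y<z\sinh s+K\}.
\]
\end{defn}

Such an $S$ is supported in the half-slab $\{z\ge0,\ |y-z\sinh s|\le K\}$, and satisfies the area bound in \eqref{estimates} for all balls. Suppose that $s_j\to s$, and that $D_j\to D$ in $L^1_{loc}$ with locally bounded boundary lengths. By Theorem \ref{cpt}, any sequence $S_j\in\M(D_j,s_j,K)$ then has a subsequence converging to an element of $\M(D,s,K)$.

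\begin{lem}\label{floor}
Let $S\in\M(D,s,K)$.
\begin{itemize}
\item[(i)] Each component of $\R^2\setminus\partial D$ is contained in $\spt S$ or disjoint from it. If $\partial D$ is a single properly embedded line, then $\spt S\cap\R^2=\partial D$.
\item[(ii)] If $\partial D$ is smooth and $\spt S\cap\R^2=\partial D$, then $S$ is a smooth surface with boundary, of multiplicity one.
\end{itemize}
\end{lem}

\begin{proof}
The first assertion is the strong maximum principle. If $\partial D$ is a single line, neither of its sides fits in $\{|y|\le K\}$, which gives the second. In (ii), alternative (b) of Theorem \ref{reg} would force $\spt S$ to contain an open subset of $\R^2$, again by the maximum principle.
\end{proof}

\begin{lem}\label{blowup} {\bf (Blow-ups keep their tilt)}
Let $\Gamma$ be uniquely minimizing, with minimizer $\Sigma$. Let $\rho_j\to0$, and let $\Gamma_j\subset\{|y|\le K\rho_j\}$ be smooth curves converging uniformly to $\Gamma$, with minimizers $T_j$. Let $x_j\to x_0$, and put $\lambda_j(x,y,z)=(x-x_j,y,z)/\rho_j$. Suppose that $\lambda_j(D_{\Gamma_j})$ converges smoothly on compact sets to $D$. Then a subsequence of $\lambda_{j\#}T_j$ converges to an element of $\M(D,s_\Sigma(x_0),K+1)$.
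\end{lem}

\begin{proof}
By Lemma \ref{unique}, there are uniquely minimizing curves
\[
\Gamma_j^\pm=\{y=\pm(K+1)\rho_j+f_j^\pm(x)\},\qquad f_j^\pm/\rho_j\to0\ \text{in }C^\infty .
\]
Let $T_j^\pm$ be their minimizers, and let $u_j,u_j^\pm$ be the functions given by \eqref{potential} on $U_{\tau_0}$. We claim that $u_j^-\le u_j\le u_j^+$ for large $j$.

By Lemma \ref{conv} and the uniqueness of $\Sigma$, the integral cycles
\[
T_j^+-T_j-\cu{D_{\Gamma_j^+}\setminus D_{\Gamma_j}}
\]
tend to zero in the flat norm. So they bound in $M$ for large $j$ \cite{FF}. That is, such a cycle equals $\partial(v\cu{\widehat M})$ for an integer valued BV function $v$ vanishing outside $M$. In $U_{\tau_0}$ we have $v=u_j^+-u_j$. Near $\partial M\setminus(\Gamma_j\cup\Gamma_j^+)$ we have $v\in\{0,1\}$. Hence, with $w=\max(-v,0)$, the cycle $R=\partial(w\cu{\widehat M})$ has no mass on $\partial M$.

In a small interior ball, $T_j$ and $T_j^+$ are the boundaries of BV functions $b$ and $b+v$. There, $T_j-R$ and $T_j^++R$ are the boundaries of the minimum and the maximum of these two functions. Passing to the minimum and the maximum does not increase the sum of the total variation measures. Therefore
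\[
\mathbf M(T_j-R)+\mathbf M(T_j^++R)\le\mathbf M(T_j)+\mathbf M(T_j^+).
\]
It follows that $T_j^++R$ is a minimizer for $\Gamma_j^+$. By uniqueness $R=0$, so $w=0$ and $u_j\le u_j^+$. The other inequality follows in the same way from the uniqueness of $T_j^-$.

By Lemma \ref{conv}, $T_j^\pm$ converges to $\Sigma$ in $C^1$ up to the boundary. So on any fixed ball, for large $j$, the rescaled $u_j^\pm$ are characteristic functions. They converge to those of $\{z>0,\ y<z\sinh s_\Sigma(x_0)\pm(K+1)\}$. By the claim, the rescaled $u_j$ is a characteristic function lying between them. The rescaled metrics converge to the Euclidean metric, and the comparison used for \eqref{estimates} bounds the masses. Theorem \ref{cpt} completes the proof.
\end{proof}

\subsection{Corrugations and right angles}

For $s\in\R$ and $w=\xi+i\zeta$ with $\zeta\ge0$, put $\psi(w)=s+e^{iw}\tanh s$ and
\[
\Psi_s(w)=\Big(\operatorname{Re}\int_0^w\cosh\psi,\ \operatorname{Im}\int_0^w\sinh\psi,\ \zeta\Big).
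\]
This map is harmonic. Writing $\psi=a+ib$, we find
\begin{equation}\label{frame}
\begin{aligned}
\partial_\xi\Psi_s&=\cosh a\,(\cos b,\sin b,0),\\
\partial_\zeta\Psi_s&=\sinh a\,(-\sin b,\cos b,0)+(0,0,1).
\end{aligned}
\end{equation}
So $\Psi_s$ is a conformal minimal immersion.

The functions $\cosh\psi$ and $\sinh\psi$ are power series in $e^{iw}$, with constant terms $\cosh s$ and $\sinh s$. Hence $\Psi_s-(\xi\cosh s,\zeta\sinh s,\zeta)$ is bounded and $2\pi$-periodic in $\xi$. Since $|b|<1$, the first coordinate of $\Psi_s$ has positive $\xi$-derivative. The image is therefore a graph
\[
W_s=\{y=h_s(x,z),\ z\ge0\}.
\]
The function $h_s$ is smooth in $(s,x,z)$ and has period $2\pi\cosh s$ in $x$, and $h_s-z\sinh s$ is bounded. Put $D_s=\{y<h_s(x,0)\}\subset\R^2$. By \eqref{frame},
\begin{equation}\label{model}
\text{along $\partial W_s$ the tilt is } s+\tanh s\cos\xi\text{ and the flux measure is }d\xi .
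\end{equation}

\begin{lem}\label{liouville}
Every $S\in\M(D_s,s,K)$ is the surface $W_s$, with multiplicity one.
\end{lem}

\begin{proof}
For $s'>s$, write the dilated surface $(\cosh s/\cosh s')W_{s'}$ as a graph $y=\tilde h(x,z)$. It has the same period as $W_s$. Let $m$ be the supremum of $y-\tilde h(x,z)$ over the supports of all elements of $\M(D_s,s,K)$. This class is compact and invariant under translation by the period, and $y-\tilde h\to-\infty$ uniformly as $z\to\infty$ in the half-slab. So the supremum is attained, on some $S'$.

If it is attained at a point with $z>0$, the strong maximum principle shows that $\spt S'$ contains the whole graph $y=\tilde h+m$. So in any case it is attained in $\{z=0\}$, and hence on $\partial D_s$, by Lemma \ref{floor}. Thus $m\le\max_x|h_s(x,0)-\tilde h(x,0)|$.

Letting $s'\downarrow s$ gives $y\le h_s$ on $\spt S$. The same argument with $s'<s$ gives $y\ge h_s$. The constancy theorem finishes the proof.
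\end{proof}

For continuous $\varphi:\R\to\R$, define
\[
\PP\varphi(s)=\frac1{2\pi}\int_0^{2\pi}\varphi(s+\tanh s\cos\xi)\,d\xi .
\]

\begin{lem}\label{corrugation} {\bf (Corrugation)}
Let $\Gamma$ be uniquely minimizing, with minimizer $\Sigma$. There are smooth curves $\Gamma_j$, converging to $\Gamma$ in $C^{0,\alpha}$ for every $\alpha<1$, such that for any minimizers $\Sigma_j$ of $\Gamma_j$ and any continuous $\varphi$,
\[
\int_{\Gamma_j}\varphi(s_{\Sigma_j})\,d\mu_{\Sigma_j}\longrightarrow\int_\Gamma\PP\varphi(s_\Sigma)\,d\mu_\Sigma .
\]
\end{lem}

\begin{proof}
Write $s=s_\Sigma$, and put $\omega(x)=\int_0^x\sech s$ and $\rho_j=\Phi(\Sigma)/(2\pi j)$. Let $\Gamma_j$ be the graph
\[
y=\rho_j\,h_{s(x)}\big(\rho_j^{-1}\omega(x)\cosh s(x),\,0\big),
\]
parametrized through $\Gamma$. It closes up smoothly, since $\omega/\rho_j$ increases by $2\pi j$ around $\Gamma$. The function $(s,\theta)\mapsto h_s(\theta\cosh s,0)$ is smooth and $2\pi$-periodic in $\theta$. So the $\Gamma_j$ are uniformly Lipschitz and lie in $\{|y|\le K\rho_j\}$ for some $K$. By interpolation, they converge to $\Gamma$ in $C^{0,\alpha}$.

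The points $x_{j,k}$ with $\omega(x_{j,k})=2\pi k\rho_j$ divide $\Gamma_j$ into $j$ arcs $\Gamma_{j,k}$. Suppose that $x_{j,k_j}\to x_0$ along a subsequence. Blown up at these points by $1/\rho_j$, the curves converge smoothly to $\partial D_{s(x_0)}$, and the arcs $\Gamma_{j,k_j}$ converge to one period. By Lemmas \ref{blowup} and \ref{liouville} and Theorem \ref{cpt}, the surfaces converge to $W_{s(x_0)}$, locally in $C^1$ up to the boundary. The indices $k_j$ were arbitrary, so \eqref{model} gives
\[
\int_{\Gamma_{j,k}}\varphi(s_{\Sigma_j})\,d\mu_{\Sigma_j}=2\pi\rho_j\big(\PP\varphi(s(x_{j,k}))+o(1)\big)
\]
uniformly in $k$. Summing over $k$, we obtain a Riemann sum for $\int\PP\varphi(s)\,d\omega$, and $d\omega=d\mu_\Sigma$.
\end{proof}

\begin{lem}\label{right} {\bf (Right angles)}
Let $0\le\alpha<1$ and $0<\delta<1$. Every nonempty open set $\U\subset\A(C^{0,\alpha})$ contains a uniquely minimizing curve whose minimizer $\Sigma$ satisfies
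\[
\mu_\Sigma(\{|s_\Sigma|<\delta\})>(1-\delta)\,\Phi(\Sigma).
\]
\end{lem}

\begin{proof}
By Lemma \ref{unique}, $\U$ contains a uniquely minimizing curve. Let $\Sigma_0$ be its minimizer. We claim that for each $n\ge0$ and each continuous $\varphi$, there are uniquely minimizing curves in $\U$ for which $\int\varphi(s_\Sigma)\,d\mu_\Sigma$ is arbitrarily close to $\int\PP^n\varphi(s_{\Sigma_0})\,d\mu_{\Sigma_0}$.

This is trivial for $n=0$. To pass from $n$ to $n+1$, apply the claim to $\PP\varphi$, and corrugate the resulting curve by Lemma \ref{corrugation}. Then approximate the corrugated curve smoothly by uniquely minimizing ones. By Lemma \ref{conv}, a subsequence of their minimizers converges in $C^1$ to a minimizer of the corrugated curve. So the integrals converge, and the claim follows.

Let $\xi_1,\xi_2,\dots$ be independent and uniformly distributed in $[0,2\pi]$. Given $s_0\in\R$, put
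\[
s_{n+1}=s_n+\tanh s_n\cos\xi_{n+1},
\]
so that $\PP^n\varphi(s_0)=\mathbf E\,\varphi(s_n)$. The sequence $s_n$ is a martingale. It never changes sign, because $|\tanh s|\le|s|$. By the martingale convergence theorem it almost surely has a finite limit. Its increments then tend to zero, while $|\cos\xi_n|>1/2$ infinitely often. So the limit is $0$. Hence $\PP^n\varphi\to\varphi(0)$ pointwise for bounded continuous $\varphi$.

Choose such a $\varphi$ with $\varphi(0)=\delta$ and $\varphi\le\chi_{(-\delta,\delta)}-(1-\delta)$. By dominated convergence, $\int\PP^n\varphi(s_{\Sigma_0})\,d\mu_{\Sigma_0}$ tends to $\delta\,\Phi(\Sigma_0)>0$. The claim gives a uniquely minimizing curve in $\U$ with $\int\varphi(s_\Sigma)\,d\mu_\Sigma>0$, and this curve has the required property.
\end{proof}

\subsection{Rows of handles}

We next construct a pattern which forces a handle of definite size, whatever the curve does far away.

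\begin{lem}\label{handle} {\bf (A model handle)}
For each $s_0\in\R$ there are a number $L=L(s_0)\ge2$ and a smooth domain $D^*\subset\R^2$ with the following properties.
\begin{itemize}
\item[(i)] $\partial D^*$ is connected, and $D^*$ agrees with $\{y<0\}$ outside a compact subset of $(-1,1)^2$.
\item[(ii)] If $|s-s_0|\le1/L$ and $D$ agrees with $D^*$ in $\{|x|<L\}$, then every $S\in\M(D,s,2)$ contains a handle in $\{|x|<L,\ 1/L<z<L\}$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: an island.} Let $Q=(-\frac12,\frac12)\times(0,\frac12)$. Let $Q_k$ be smooth convex domains which contain the center $q$ of $Q$, have closure in $Q$, and exhaust $Q$. The sets $D^k=\{y<0\}\cup Q_k$ converge to a domain $D^\infty$ bounded by a single piecewise smooth line. By Lemma \ref{floor}(i), no element of $\M(D^\infty,s_0,2)$ has $q$ in its support. By compactness, we can fix $k$ so that the same is true of $\M(D^k,s_0,2)$.

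Let $S\in\M(D^k,s_0,2)$. By Lemma \ref{floor}(i), its support misses $Q_k$. It also misses the other two components of $\R^2\setminus\partial D^k$, which do not fit in $\{|y|\le2\}$. So $S$ is a smooth surface whose boundary consists of $\partial Q_k$ and the $x$-axis.

These two curves lie on the same component of $S$. If not, some component $S'$ has boundary $\partial Q_k$ only. It is not compact, since otherwise the harmonic function $z$ would vanish on it. Choose $p_j\in S'$ with $|p_j|\to\infty$. By the area bound and the monotonicity formula, a subsequence of $S'/|p_j|$ converges to a nonzero stationary varifold in $\R^3\setminus\{0\}$. It is supported in the half-plane $\{y=z\sinh s_0,\ z\ge0\}$. This contradicts the constancy theorem \cite{Si}, by which its density is constant on the whole punctured plane.

\emph{Step 2: a bridge.} Let $I$ be the segment of the $y$-axis joining the $x$-axis to $Q_k$. Add to $D^k$ a strip of width $\delta$ around $I$ and round the corners, keeping the boundary length locally bounded. This gives smooth domains $D^{k,\delta}$ satisfying (i). By Lemma \ref{floor}, the elements of $\M(D^{k,\delta},s_0,2)$ are smooth surfaces with connected boundary. We claim that for small $\delta$ they all contain a handle.

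Otherwise, a sequence $S_\delta$ of genus zero converges, as $\delta\to0$, to some $S\in\M(D^k,s_0,2)$. Away from $I$, the convergence is locally $C^1$ up to the boundary. Let $\sigma$ be a simple closed curve in the interior of $S$ parallel to $\partial Q_k$. By Step 1, there is a simple arc $\beta$ in $S\setminus I$ from $\partial Q_k$ to the $x$-axis which crosses $\sigma$ exactly once. For small $\delta$, both $\sigma$ and $\beta$ lift to $S_\delta$. There the ends of $\beta$ can be joined along the connected boundary. We obtain two simple closed curves crossing exactly once, a contradiction. Fix such a small $\delta$, and let $D^*=D^{k,\delta}$.

\emph{Step 3: uniformity.} If (ii) failed for a sequence $L\to\infty$, a subsequence of the counterexamples would converge to an element of $\M(D^*,s_0,2)$. By Step 2, this limit has a handle in $\{z>0\}$. The handle is compact and persists under the smooth convergence, a contradiction.
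\end{proof}

\begin{lem}\label{row} {\bf (A row of handles)}
Let $\Gamma$ be uniquely minimizing, with minimizer $\Sigma$. Let $s_0\in\R$ and $L=L(s_0)$. Let $J\subset\Gamma$ be a finite union of closed arcs, of length $|J|>0$, on which $|s_\Sigma-s_0|\le1/L$. For all small $r$ there is a smooth curve $\Gamma_r$ such that:
\begin{itemize}
\item[(i)] $\Gamma_r$ agrees with $\Gamma$ off $J$ and tends to $\Gamma$ uniformly as $r\to0$, and its Lipschitz constant is bounded independently of $r$ and $J$;
\item[(ii)] every minimizer for $\Gamma_r$ contains at least $|J|/(3L^2r)$ disjoint handles, which lie in $\{d>r\}$ and within distance $O(r)$ of $J$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\rho=Lr$. For small $r$, the set $J$ contains at least $|J|/(3L\rho)$ nonoverlapping intervals $[x_k-L\rho,x_k+L\rho]$. Parametrize $\partial D^*$ by a smooth embedding $c:\R\to\R^2$ with $c(x)=(x,0)$ for $|x|\ge1$. On the $k$th interval, replace $\Gamma$ by
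\[
x\mapsto(x_k,0)+\rho\,c\big((x-x_k)/\rho\big).
\]
The resulting curve $\Gamma_r$ satisfies (i) and lies in $\{|y|\le\rho\}$.

Take any sequence $r\to0$, any minimizers for $\Gamma_r$, and any choice of centers $x_k$. Blow up at these centers by $1/\rho$. Along a subsequence, the centers converge to some $x_0\in J$, and the domains converge smoothly to a domain $D$ which agrees with $D^*$ in $\{|x|<L\}$. By Lemma \ref{blowup}, a further subsequence of the minimizers converges to an element of $\M(D,s_\Sigma(x_0),2)$. Lemma \ref{handle} provides a handle in the limit, and it persists.

Hence, for all small $r$ and all $k$, every minimizer for $\Gamma_r$ has a handle in
\[
\{|x-x_k|<L\rho,\ \ r<z<L\rho,\ \ |y|<\rho\,(3+L\sinh(|s_0|+1))\}.
\]
These boxes are disjoint, which proves (ii).
\end{proof}

Put $c_0=1/(6L(0)^2)$. Lemma \ref{handle} concerns only the Euclidean half-space, so $c_0$ is absolute.

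\begin{thm}\label{opendense} {\bf (Genus of order $1/r$ is open and dense)}
Let $0\le\alpha<1$ and $n\ge1$. Let $\mathcal G_n$ be the set of curves in $\A(C^{0,\alpha})$ for which every minimizer $\Sigma$ satisfies
\[
g_\Sigma(r)>c_0\,\Phi(\Sigma)/r\qquad\text{for some }r\in(0,1/n).
\]
Then $\mathcal G_n$ is open and dense in $\A(C^{0,\alpha})$.
\end{thm}

\begin{proof}
Openness follows from Remark \ref{open} and the convergence of the flux.

Let $\U$ be a nonempty open set, and let $L=L(0)$. Apply Lemma \ref{right} with $\delta=1/L\le1/2$. We get a uniquely minimizing $\Gamma\in\U$, with minimizer $\Sigma$, and a finite union of closed arcs $J\subset\{|s_\Sigma|<1/L\}$ such that
\[
|J|\ge\mu_\Sigma(J)>\Phi(\Sigma)/2 .
\]
Let $\Gamma_r$ be given by Lemma \ref{row} with $s_0=0$. By interpolation, $\Gamma_r\in\U$ for small $r$. By Lemma \ref{conv}, for small $r$ every minimizer $\Sigma'$ of $\Gamma_r$ has $\Phi(\Sigma')<2|J|$. Then
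\[
r\,g_{\Sigma'}(r)\ge\frac{|J|}{3L^2}>c_0\,\Phi(\Sigma').
\]
So $\Gamma_r\in\U\cap\mathcal G_n$ for small $r$.
\end{proof}

\begin{thm}\label{main} {\bf (Minimizers of generic curves)}
There are absolute constants $c_0,C_0>0$ with the following property. Let $M$ be a compact, connected, oriented Riemannian $3$-manifold with smooth, strictly mean convex boundary, and let $0\le\alpha<1$. Then a generic $\Gamma\in\A(C^{0,\alpha})$ has a unique minimizer $\Sigma$, and:
\begin{itemize}
\item[(i)] $0<c_0\Phi(\Sigma)\le\limsup_{r\to0}r\,g_\Sigma(r)\le C_0\Phi(\Sigma)$;
\item[(ii)] $\liminf_{r\to0}r\,g_\Sigma(r)=0$;
\item[(iii)] $\Sigma$ is connected, has one end, and has infinite genus in every neighborhood of every point of $\Gamma$.
\end{itemize}
\end{thm}

\begin{proof}
The curves whose set of minimizers has flat diameter less than $1/n$ form an open set by Lemma \ref{conv}, and a dense set by Lemma \ref{unique}. So uniqueness is generic.

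Statement (i) holds on $\bigcap_n\mathcal G_n$, by Lemma \ref{flux} and Theorem \ref{upper}. It is generic by Theorem \ref{opendense}.

For (ii), consider the property that $r\,g_\Sigma(r)<1/n$ for some regular value $r<1/n$ of $d|_\Sigma$. By Remark \ref{open}, it defines an open set of curves. This set contains all smooth curves, since their minimizers have finite genus.

For (iii), fix $\theta\in S^1$ and $n$. The curves all of whose minimizers have a handle in the open ball $B_{1/n}(\Gamma(\theta))$ form an open set, by Remark \ref{open}. This set is dense: apply Lemma \ref{row} to a uniquely minimizing curve, with $s_0$ the tilt at $\Gamma(\theta)$ and $J$ a short arc around this point. Now intersect these sets over all $n$ and a countable dense set of $\theta$. For the resulting curves, every neighborhood of every point of $\Gamma$ contains a handle. Handles are compact and miss $\Gamma$, so each such neighborhood contains infinitely many disjoint ones. The rest is Lemma \ref{structure}(iii).
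\end{proof}

\begin{rmk}
In the unit ball of $\R^3$, the position vector field has tangential divergence $2$ and equals $-(1-d)\nabla d$. The proof of Lemma \ref{flux} then gives $\Phi(\Sigma)=2|\Sigma|$. So for a generic Jordan curve in the sphere, $\limsup_{r\to0}r\genus(\Sigma\cap B_{1-r})$ is comparable to the area of $\Sigma$.
\end{rmk}

\section{Results on Rectifiable Curves}

The corrugations of Section 4 lengthen the curve. In this section, we show that infinite length is necessary for growth of order $1/r$, and we find the optimal bound for curves of finite length. Constants may now depend on $\Sigma$.

\begin{thm}\label{rect} {\bf (Finite length forces slower growth)}
If $\Gamma\in\A$ is rectifiable, then every minimizer satisfies $g_\Sigma(r)=o(1/r)$.
\end{thm}

\begin{proof}
At $\HH^1$-almost every $p\in\Gamma$, the blow-ups of $\Gamma$ converge to a line of multiplicity one, as sets, as measures and as currents. By Lemma \ref{structure}(ii), any blow-up limit of $\Sigma$ at such a point has the form $S=\partial\cu{E}+\cu{D}$, with $E\subset\{z>0\}$ and $D$ a half-plane. Its tangent cones at $0$ and at infinity have the same form, and so have multiplicity one. By Theorem \ref{reg}, both are half-planes. The monotonicity formula, centered on the straight boundary, then shows that $S$ is a cone, and hence a half-plane. The convergence to $S$ is smooth away from the line.

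Put
\[
Z_r=\{q\in\Sigma: r/2\le\dist(q,\Gamma)\le r\},\qquad m_r(q)=\HH^1(\Gamma\cap B_{2r}(q)).
\]
For small $r$ we have $m_r\ge r$ on $Z_r$. Suppose that functions $w_r\ge0$ on $Z_r$ satisfy
\begin{equation}\label{dominated}
w_r\le Cr^{-3}m_r,\qquad r^2\sup_{Z_r\cap B_{2r}(p)}w_r\to0\quad\text{for a.e. }p\in\Gamma .
\end{equation}
By Fubini's theorem, \eqref{estimates} and dominated convergence,
\begin{equation}\label{small}
r\int_{Z_r}w_r=\int_\Gamma\Big(\int_{Z_r\cap B_{2r}(p)}\frac{r\,w_r}{m_r}\Big)\,d\HH^1(p)\longrightarrow0 .
\end{equation}
By \eqref{estimates} and the first paragraph, $w_r=|A_\Sigma|^2$ satisfies \eqref{dominated}. Summing over dyadic scales and using the Gauss equation, we find that the Gauss curvature $K_\Sigma$ satisfies
\begin{equation}\label{gauss}
\int_{\Sigma\cap\{\dist(\cdot,\Gamma)\ge r/2\}}|K_\Sigma|=o(1/r).
\end{equation}

Fix a smooth function $\beta$ with $\beta'<0$ on $[0,1)$ and $\beta=0$ on $[1,\infty)$, and put
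\[
f_r(q)=\frac1r\int_\Gamma\beta\big(\dist(p,q)^2/r^2\big)\,d\HH^1(p).
\]
Then $f_r=0$ where $\dist(\cdot,\Gamma)\ge r$, and $f_r\ge a_0=\beta(9/16)/4$ where $\dist(\cdot,\Gamma)\le r/2$. Let $w_r=|\nabla^2_\Sigma f_r(e,e)|$, where $e$ is the unit tangent of the level curves of $f_r|_\Sigma$, and let $w_r=0$ at critical points.

The first condition in \eqref{dominated} follows from \eqref{estimates}. For the second, note that in the blow-up $f_r$ converges smoothly to a function of the distance from the line. At distances in $[1/2,1)$, this function has nonzero gradient on the half-plane $S$, and its level curves are straight. At distance $1$ its Hessian vanishes. So the second condition holds too.

The level curves have geodesic curvature $|k_g|=w_r/|\nabla^\Sigma f_r|$. By \eqref{small} and the coarea formula, there is a regular value $a\in(0,a_0)$ such that $Y=\Sigma\cap\{f_r\le a\}$ satisfies $\int_{\partial Y}|k_g|=o(1/r)$. The surface $Y$ is compact and contains $\Sigma\cap\{d>r\}$. Each of its components has nonempty boundary, so a component of genus $g\ge1$ has Euler characteristic at most $1-2g\le-g$. Applying the Gauss--Bonnet theorem to these components, and using \eqref{gauss}, we get
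\[
2\pi g_\Sigma(r)\le\int_Y|K_\Sigma|+\int_{\partial Y}|k_g|=o(1/r).\qedhere
\]
\end{proof}

\begin{thm}\label{sobolev} {\bf (Every slower rate is exceeded)}
Let $1\le p<\infty$, and let $\phi$ be a positive function with $r\phi(r)\to0$ as $r\to0$. Then a generic $\Gamma\in\A(W^{1,p})$ has a unique minimizer $\Sigma$, and $\limsup_{r\to0}g_\Sigma(r)/\phi(r)=\infty$.
\end{thm}

\begin{proof}
Uniqueness is generic, as in Theorem \ref{main}. By Remark \ref{open}, the curves all of whose minimizers satisfy $g_\Sigma(r)>n\phi(r)$ for some $r<1/n$ form an open set. It suffices to show that this set is dense.

Let $\Gamma$ be uniquely minimizing. Apply Lemma \ref{row} to a short arc $J$ around a fixed point, with $s_0$ the tilt at that point. By part (i) of that lemma, for small $r$ the $W^{1,p}$ distance from $\Gamma_r$ to $\Gamma$ is at most $C|J|^{1/p}$, with $C$ independent of $J$. Fix $J$ so that this is as small as desired. Then $|J|/(3L^2r)>n\phi(r)$ for all small $r$, so $\Gamma_r$ belongs to the set.
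\end{proof}

\section{Final Remarks}

We have assumed that $\partial M$ is smooth, whereas \cite{BC} allows piecewise smooth boundaries. We used smoothness for the distance function and the flux, and we make no claim about curves through corners. Strict mean convexity cannot be weakened to mean convexity. As observed in \cite{BC}, small curves in a minimal piece of $\partial M$ bound minimizing disks.

Two questions remain open. First, our constants $c_0$ and $C_0$ come from compactness arguments, and we do not know whether a single constant $\kappa$ satisfies $\limsup r\,g_\Sigma(r)=\kappa\,\Phi(\Sigma)$ for generic curves in every $M$. Second, by Theorem \ref{main}(ii), a generic curve attains the rate $1/r$ only along a sequence of scales. We do not know whether some curve has $\liminf r\,g_\Sigma(r)>0$. By Theorem \ref{rect}, such a curve would have infinite length.

\end{document}
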